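# Unit-Demand Pricing from One-Bit Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

In unit-demand pricing, a seller posts a price for each of $n$ items, and a buyer with independent private values purchases the item of largest utility. We ask how many accept/reject answers to single-item offers are needed to find prices whose revenue is within $\varepsilon$ of optimal. Teng and Wang proved that $\tilde O(n^2/\varepsilon^3)$ answers suffice and conjectured that this is tight. Their lower bound, however, covers only a relaxation that ignores the buyer's preferences among items. After explaining why these preferences destroy the usual hard instances, we prove the conjecture. The number of answers needed is $\Omega(n^2/\varepsilon^3)$ when $n$ is at least any fixed power of $1/\varepsilon$, and $\tilde\Omega(n^2/\varepsilon^3)$ for every $n$. We also show that one non-adaptive sweep of $O(n^2\varepsilon^{-3}\ln(n/\varepsilon))$ offers is enough. Both proofs express revenue through convolutions, an idea that comes from fair bilateral trade. Finally, we determine the rate when all items can be queried at once.

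## 1 Introduction

In the unit-demand pricing problem, a seller offers $n$ items to a buyer who wants at most one of them. The buyer's values are independent, and the seller does not know their distributions. To learn, the seller offers one item at one price to a fresh buyer and observes only whether the offer is accepted. The *query complexity* $Q(n,\varepsilon)$ is the number of offers needed to find an $\varepsilon$-optimal price vector.

For one item, the answer is $\tilde\Theta(\varepsilon^{-3})$ [12]. Teng and Wang [14] introduced the multi-item problem, proved $Q(n,\varepsilon)=\tilde O(n^2/\varepsilon^3)$, and conjectured that this bound is tight. As evidence, they proved an $\Omega(n^2/\varepsilon^3)$ lower bound for the *ex-ante relaxation*, in which the items are sold separately subject to a cap on the expected number of sales. For the actual problem, the only earlier lower bounds we know are the single-item one and those inherited from sample complexity, which are quadratic in $1/\varepsilon$.

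The obstacle is competition among items. A lower bound of this order calls for an instance in which most items have about $1/\varepsilon$ equally good prices. Competition breaks such ties by a constant amount (Section 2).

To handle it, we use an idea of Bachoc, Cesa-Bianchi, Cesari, and Colomboni [1]. Their Convolution Lemma writes the expected fair gain from trade as an integral of a product of shifted distribution functions. They then estimate this integral from one bit per grid point, without estimating either function pointwise. The surplus of a unit-demand buyer has the same form (Lemma 1). This gives a non-adaptive algorithm that attains the rate of [14] with a single logarithmic factor (Theorem 1).

Our main result is the matching lower bound (Theorem 2). We construct instances whose revenue depends on the prices only through two convolutions with their empirical distribution. We then add one item whose value distribution solves a linear integral equation. This item makes the revenue concave on the relevant price distributions and places its maximum at a distribution of our choice. Since a smooth convolution retains little information, a large family of price vectors is then nearly optimal, and we can hide a separate search problem in each item. Altogether,
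$$Q(n,\varepsilon)=\tilde\Theta(n^2/\varepsilon^3).$$
If every query returns one bit for each item, the complexity is $\tilde\Theta(n/\varepsilon^3)$ (Theorem 3).

With known distributions, unit-demand pricing was studied in [5]. It is NP-hard [7] and has an additive approximation scheme [3]. Learning multi-item mechanisms from fully observed values is studied in [8, 9], and $\tilde\Theta(n/\varepsilon^2)$ samples are necessary and sufficient for item prices [14]. Pricing queries have also been considered for uniform pricing [6], for multiplicative guarantees [13], and in combination with samples [10]. One-bit estimation of multivariate distribution functions is the subject of [4]. Hiding a small bump in a flat revenue curve goes back to [11, 12], and hiding one bump per item is the ex-ante construction of [14]. Our contribution is a base instance that stays flat and optimal under competition.

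**Formal problem definition.** The values $V_1,\dots,V_n\in[0,1]$ are independent. Given $p\in[0,\infty)^n$, the buyer purchases an item maximizing $V_i-p_i$ if this maximum is nonnegative, and breaks ties toward the higher price. Let $\mathrm{Rev}(p)$ be the expected payment and $\mathrm{OPT}:=\sup_p\mathrm{Rev}(p)$. Capping prices at $1$ never lowers revenue. In each query:

1. The learner chooses an item $i$ and a price $q$.
2. A fresh copy of $V_i$ is drawn.
3. The learner observes $\mathbb I\{V_i\ge q\}$.

We define $Q(n,\varepsilon)$ as the smallest query budget with which some adaptive randomized learner, on every instance, returns $p$ with $\mathrm{Rev}(p)\ge\mathrm{OPT}-\varepsilon$ with probability at least $2/3$.

## 2 Equal revenue does not imply indifference

Consider a value that is $0$ with probability $1/2$ and satisfies
$$\mathbb P[V\ge q]=\frac1{4q}\qquad\text{for } q\in[1/2,1].\tag{1}$$
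For a single item, every price in $[1/2,1]$ earns $1/4$. Moving $O(\varepsilon)$ mass can therefore make any one of these prices the best.

Now take two such items and $p\in[1/2,1]^2$. Both are affordable with probability $1/(16p_1p_2)$. On that event the seller loses, compared with separate sales, the price of the rejected item. Hence
$$\mathrm{Rev}(p)\le\frac12-\frac1{16\max\{p_1,p_2\}},$$
with equality if $p_1=p_2$. Every vector in $[1/2,3/4]^2$ is thus worse than $(1,1)$ by at least $1/48$. Bumps of size $O(\varepsilon)$ in this range can be ignored by the learner.

## 3 The upper bound

Let $G_i(y):=\mathbb P[V_i\ge y]$. Define the buyer's expected surplus and its rate of change under a discount $h\in(0,1)$ by
$$U(p):=\mathbb E\Big[\max\big\{0,\max_i(V_i-p_i)\big\}\Big],\qquad R_h(p):=\frac{U((1-h)p)-U(p)}h .$$
The first part of the next lemma is the analogue of [1, Lemma 1]. The second is a form of the discounting argument attributed to Nisan (see [2, 5]).

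**Lemma 1 (Convolution formula).** *For all $p\in[0,1]^n$ and $h\in(0,1)$,*
$$U(p)=\int_0^\infty\Big(1-\prod_{i=1}^n\big(1-G_i(p_i+y)\big)\Big)\,dy,\tag{2}$$
$$\mathrm{Rev}(p)\le R_h(p)\le \mathrm{Rev}((1-h)p)+h.\tag{3}$$

*Proof.* By independence, the integrand in (2) is the probability that the surplus is at least $y$.

For (3), fix the values. Let $\pi_t:=p_i$ if item $i$ is bought at prices $tp$, and $\pi_t:=0$ if nothing is bought. The surplus at prices $tp$ is convex in $t$ and has subgradient $-\pi_t$. Therefore $\mathbb E[\pi_1]\le R_h(p)\le\mathbb E[\pi_{1-h}]$. Now use $\mathrm{Rev}(tp)=t\,\mathbb E[\pi_t]$ and $\pi_t\le1$. ∎

We will see that $R_h$ is determined accurately by integrals of the $G_i$ over short intervals. As in [1], one observation per grid point is enough to estimate such integrals.

> **Algorithm 1: Single Sweep**
>
> **Input:** $\varepsilon,\delta\in(0,1/2)$ and $K\in\mathbb N$. Set $h:=\varepsilon/2$, $L:=\ln(2nK^2/\delta)$, and $\eta:=L/K$.
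>
> 1. For each $i\in[n]$ and $l\in[K]$, query $(i,l/K)$ once. Let $\hat G_i$ equal the answer on $((l-1)/K,l/K]$, and $0$ on $(1,\infty)$.
> 2. For each $i$, choose a distribution on $[0,1]$ whose tail function $\tilde G_i$ satisfies, for all intervals $I\subset[0,\infty)$,
> $$\Big|\int_I(\hat G_i-\tilde G_i)\Big|\le\sqrt{2\eta\int_I\tilde G_i}+4\eta.\tag{4}$$
> If there is none, choose any distribution.
> 3. Let $\tilde p$ maximize over $[0,1]^n$ the function $\tilde R_h$ computed from the $\tilde G_i$. Return $(1-h)\tilde p$.

**Theorem 1.** *If $K\ge2^{13}nL/\varepsilon^3$, then Algorithm 1 returns an $\varepsilon$-optimal vector with probability at least $1-\delta$. In particular, $O\big(n^2\varepsilon^{-3}\ln\frac n{\varepsilon\delta}\big)$ non-adaptive queries suffice.*

*Proof.* We first show that the true tails satisfy (4). If $I$ is an interval made of whole grid cells, monotonicity gives $\int_IG_i-1/K\le\mathbb E\int_I\hat G_i\le\int_IG_i$. By Bernstein's inequality, $\int_I\hat G_i$ is within $(2\eta\int_IG_i)^{1/2}+\eta$ of its mean, except with probability $2e^{-L}$. There are at most $nK^2$ such pairs $(i,I)$. The two partial cells of a general interval add at most $2/K$. Since $1/K\le\eta$, all the $G_i$ satisfy (4) with probability at least $1-\delta$. We work on this event.

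Let $\Delta_i:=\tilde G_i-G_i$. For $s\in(0,1)$, let $G_i^s:=G_i+s\Delta_i$ and $\bar s:=\min\{s,1-s\}$. Since $G_i+\tilde G_i\le G_i^s/\bar s$, two applications of (4) give
$$\Big|\int_I\Delta_i\Big|\le2\sqrt{\frac\eta{\bar s}\int_IG_i^s}+8\eta.\tag{5}$$

Fix $p\in[0,1]^n$. Draw independent values $V_i$ with tails $G_i^s$, and let $U^s$ and $R_h^s$ refer to these values. Define
$$\theta_j(t):=tp_j+\max\big\{0,\max_{i\ne j}(V_i-tp_i)\big\}.$$
Differentiating (2) yields
$$\frac d{ds}U^s(tp)=\sum_j\int_0^\infty\Delta_j(tp_j+y)\prod_{i\neq j}\big(1-G_i^s(tp_i+y)\big)\,dy=\sum_j\mathbb E\int_{\theta_j(t)}^\infty\Delta_j .$$
Let $I_j$ be the interval between $\theta_j(1-h)$ and $\theta_j(1)$. Its length is at most $h$, because $\theta_j$ is $1$-Lipschitz. For fixed $t$, the events $\{V_j>\theta_j(t)\}$, $j\in[n]$, are disjoint. As $V_j$ is independent of $\theta_j$,
$$\sum_j\mathbb E\int_{I_j}G_j^s\le h\sum_j\mathbb P\big[V_j>\min\{\theta_j(1-h),\theta_j(1)\}\big]\le2h .$$
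Put $x:=n\eta/h\le(\varepsilon/64)^2$. By (5) and the Cauchy–Schwarz inequality,
$$\Big|\frac d{ds}R_h^s(p)\Big|\le\frac1h\sum_j\mathbb E\Big|\int_{I_j}\Delta_j\Big|\le2\sqrt{2x/\bar s}+8x .$$
Integrating over $s$ gives $|\tilde R_h(p)-R_h(p)|\le8\sqrt x+8x\le\varepsilon/4$ for every $p$. By (3), the returned vector earns at least $\mathrm{OPT}-2(\varepsilon/4)-h=\mathrm{OPT}-\varepsilon$. ∎

**Remark 1.** Weighting estimation errors by tail probabilities also appears in [9, 14]. The difference here is that only integrals of the tails are estimated, so no price is queried twice for the same item.

## 4 The lower bound

We now show that no learner, adaptive or not, improves on Algorithm 1 by more than logarithmic factors.

**Theorem 2.** *There is an absolute constant $C$ such that the following hold for all $\varepsilon\in(0,1/C]$.*

*(i) For every integer $1\le k\le\ln(1/\varepsilon)$ and every $n\ge Ck^2\varepsilon^{-1/k}\ln^2(1/\varepsilon)$,*
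$$Q(n,\varepsilon)\ge\frac{n^2}{Ck^3\varepsilon^3}.$$

*(ii) For every $n\ge1$,*
$$Q(n,\varepsilon)\ge\frac{n^2}{C\varepsilon^3\ln^8(1/\varepsilon)}.$$

For any fixed $\alpha>0$, taking $k=\lceil2/\alpha\rceil$ gives $Q(n,\varepsilon)=\Omega(n^2/\varepsilon^3)$ for all small $\varepsilon$ and all $n\ge\varepsilon^{-\alpha}$. The complete proof is in Appendix A.

*Proof sketch.* We use $n$ identically distributed items, each valuable with probability of order $1/n$, and one *anchor* item that is optimally priced at its lowest possible value. The revenue is then an explicit functional $\Phi(\mu)$ of a smoothed empirical distribution $\mu$ of the other prices.

Fix a target $\mu^\star$ on a short interval. The first variation of $\Phi$ at $\mu^\star$ is linear in the anchor's distribution. We choose that distribution so that the first variation is constant on the interval and smaller elsewhere. The resulting anchor has a large density, which makes $\Phi$ concave on the distributions that matter. Hence $\mu^\star$ is a global maximizer.

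By the pigeonhole principle, many price vectors on a grid of mesh about $\varepsilon$ have almost the same smoothed distribution. We take this distribution as $\mu^\star$. We then favor one of these vectors by adding one bump to each item. An $\varepsilon$-optimal learner must locate half of the bumps. For fixed $k$, each bump has about $1/\varepsilon$ possible positions, and testing one position takes about $n/\varepsilon^2$ queries. ∎

## 5 The simultaneous-feedback model

Teng and Wang also discuss *simultaneous queries*. Here the learner chooses $q_1,\dots,q_n$ and observes all the bits $\mathbb I\{V_i\ge q_i\}$ for one fresh buyer. Their lower bound in this model is again limited to the ex-ante relaxation.

**Theorem 3.** *With simultaneous queries, the query complexity is $\tilde\Theta(n/\varepsilon^3)$.*

*Proof.* Algorithm 1 can be run with $K$ simultaneous queries. Conversely, by independence, one simultaneous query can be simulated with $n$ ordinary ones, so Theorem 2 applies. ∎

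Since $\tilde\Theta(n/\varepsilon^2)$ fully observed buyers are necessary and sufficient [14], replacing each value by one threshold bit costs a factor $\tilde\Theta(1/\varepsilon)$.

## 6 Limitations and conclusions

Our bounds determine the query complexity of unit-demand pricing up to logarithmic factors, with no assumption beyond independence and bounded values. When $n\ge\varepsilon^{-\alpha}$, the remaining gap is one logarithm. For smaller $n$ our lower bound loses powers of $\ln(1/\varepsilon)$, and we do not know whether some such loss is necessary. We count queries only, and step 3 of Algorithm 1 is not claimed to be efficient. A natural next question is the complexity when the seller posts a whole price vector and sees only which item is bought.

## A Proof of Theorem 2

We build instances with $n+1$ items, numbered $0,\dots,n$. The extra item affects only the constant $C$. Throughout, $A$ is a sufficiently large absolute constant, and the constants hidden in $O(\cdot)$ are absolute and do not depend on $A$. Set
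$$\tau:=\frac1{Ak},\qquad w:=\frac\tau A,\qquad c:=\frac wA .$$
A parameter $\sigma\in(0,w]$ will be chosen in Section A.3.

### A.1 Revenue as a functional of convolutions

The anchor has value $V_0=1-Y$, where $Y\in[0,1/2]$ and $\mathbb P[Y<1/2]\le8/A$. Item $i\in[n]$ has value $V_i=1-Z_i$, where
$$\mathbb P[Z_i>z]=e^{-\lambda_i(z)/n}\qquad\text{for }z\le1/2,$$
and the remaining mass is at $Z_i=1$. Each $\lambda_i$ is nondecreasing and absolutely continuous, vanishes on $(-\infty,0]$, and satisfies $\lambda_i(1/2)\le c$.

Call a price vector *normal* if $p_0=1/2$ and $p_i=1/2+m_i$ with $m\in[0,1/2]^n$. Normal vectors earn at least $1/2$. A vector with $p_0>1/2$ earns at most $8/A+c<1/4$, so it is not $\varepsilon$-optimal. A vector with $p_0\le1/2$ can be made normal without losing revenue:

1. Add $1/2-p_0$ to every price. The anchor stays affordable, so the buyer's choice is unchanged.
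2. Raise all prices below $1/2$ to $1/2$. No payment decreases.
3. Cap all prices at $1$.

These operations do not depend on the instance. We may therefore assume that the learner returns a normal vector, which we identify with $m$.

At a normal vector, the buyer takes the item $i\in[n]$ minimizing $m_i+Z_i$ if this minimum is below $Y$, and takes the anchor otherwise. Ties have probability zero. By independence,
$$\mathrm{Rev}(m)=\frac12+\mathbb E\int_0^Ye^{-\Lambda(y)}M'(y)\,dy,\tag{6}$$
where
$$\Lambda(y):=\frac1n\sum_{i=1}^n\lambda_i(y-m_i),\qquad M(y):=\frac1n\sum_{i=1}^nm_i\lambda_i(y-m_i).$$

Let $\Gamma$ be a sum of $k$ independent exponential variables of mean $\sigma$, and let $\gamma_k$ be its density. The following functions vanish for $z<0$. For $z\ge0$, set
$$f(z):=\begin{cases}1&z<1/6,\\ 1/4&z\ge1/6,\end{cases}\qquad a_0(z):=\int_0^zf,\qquad a(z):=\tau+a_0(z),$$
$$r(z):=\tau e^{-z/\sigma}+\sigma(f*\gamma_1)(z),\qquad b(z):=zf(z)+kr(z).$$
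The total variation of $kr$ is at most $k(2\tau+2\sigma)\le4/A$. On $(-\infty,1/2]$, both $a$ and $b$ take values in $[0,1]$ and have total variation $O(1)$.

In the *base instance*, every $\lambda_i$ equals $\lambda:=c\,(a*\gamma_k)$, so that $\lambda'=c(\tau\gamma_k+f*\gamma_k)$. The identities $z\gamma_k=k\sigma\,\gamma_1*\gamma_k$ and $z(f*\gamma_k)=(zf)*\gamma_k+f*(z\gamma_k)$ give
$$z\lambda'(z)=c\,(b*\gamma_k)(z).$$
Let $\mu_m$ be the law of $m_i+\Gamma$, with $i$ uniform in $[n]$ and independent of $\Gamma$. In the base instance,
$$\Lambda=c\,(a*\mu_m),\qquad M'(y)=y\Lambda'(y)-c\,(b*\mu_m)(y).$$
Integrating by parts in (6), the base revenue equals $1/2+\Phi(\mu_m)$, where
$$\Phi(\mu):=\mathbb E\Big[Y\big(1-e^{-\Lambda(Y)}\big)-\int_0^Y\big(1-e^{-\Lambda}+Be^{-\Lambda}\big)\,dy\Big],\qquad \Lambda:=c\,(a*\mu),\quad B:=c\,(b*\mu).$$
This defines $\Phi$ for every probability measure $\mu$ on $[0,\infty)$. We always have $0\le\Lambda,B\le c$ on $[0,1/2]$.

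Consider a segment of probability measures with direction $\nu$. Put $N(x):=\nu((-\infty,x])$ and
$$\alpha:=a*\nu=\tau N+f*N,\qquad\beta:=b*\nu=N*db.$$
At a point $\mu$ of the segment, the first two derivatives of $\Phi$ along it are
$$\Phi'=c\,\mathbb E\Big[Ye^{-\Lambda(Y)}\alpha(Y)-\int_0^Ye^{-\Lambda}\big((1-B)\alpha+\beta\big)\,dy\Big],\tag{7}$$
$$\Phi''=c^2\,\mathbb E\Big[-Ye^{-\Lambda(Y)}\alpha(Y)^2+\int_0^Ye^{-\Lambda}\big((1-B)\alpha^2+2\alpha\beta\big)\,dy\Big].\tag{8}$$
By (7) and the bounded variation of $a$ and $b$,
$$|\Phi(\mu)-\Phi(\mu')|\le O(c)\sup_{x\le1/2}\big|\mu([0,x])-\mu'([0,x])\big|.\tag{9}$$
We can also write (7) as $\Phi'=c\int J_\mu\,d\nu$, where $J_\mu(x):=\mathbb E[j_\mu(Y,x)]$ and
$$j_\mu(t,x):=te^{-\Lambda(t)}a(t-x)-\int_0^te^{-\Lambda(y)}\Big(\big(1-B(y)\big)a(y-x)+b(y-x)\Big)dy .$$
Uniformly in $\mu$, $\mu'$, and $x$, we have $|J_\mu(x)-J_{\mu'}(x)|=O(c)$.

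### A.2 Choosing the anchor

Let $I:=[\frac13-4w,\frac13]$ and $I_0:=[\frac13-3w,\frac13-w]$.

**Lemma 2.** *For every probability measure $\mu^\star$ on $I_0$, there is a law of $Y$ with $\mathbb P[Y<1/2]\le8/A$ under which $\mu^\star$ maximizes $\Phi$ over all probability measures on $[0,\infty)$.*

*Proof.* **Step 1: the kernel.** Let $j:=j_{\mu^\star}$, which does not depend on the law of $Y$. In Steps 1 and 2, $\Lambda$ and $B$ are those of $\mu^\star$. We have $j(t,x)=0$ for $x>t$, and $j(t,t)=\tau te^{-\Lambda(t)}$.

For $0\le x\le t\le1/2$, the function $x\mapsto j(t,x)-xa_0(t-x)$ is $O(1/A)$-Lipschitz. To see this, first replace $e^{-\Lambda}$ and $1-B$ by $1$. The resulting change is $O(c)$-Lipschitz in $x$, since $a$ is $1$-Lipschitz on $[0,\infty)$ and $a,b$ have variation $O(1)$. Next remove $\tau$ from $a$ and $kr$ from $b$. This change is $O(1/A)$-Lipschitz. What remains is
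$$ta_0(t-x)-\int_0^{t-x}\big(a_0(z)+zf(z)\big)\,dz=xa_0(t-x).$$

For $t=1/2$, this expression equals $x(1-x)/4$ on $[0,1/3]$ and $x(1/2-x)$ on $[1/3,1/2]$. Hence $D(t,x):=\partial_xj(t,x)$ satisfies, almost everywhere,
$$|D(t,x)|\le1,\qquad \tfrac1{13}\le D(\tfrac12,x)\le\tfrac13\ \text{ on }(0,\tfrac13),\qquad D(\tfrac12,x)<0\ \text{ on }(\tfrac13,\tfrac12).\tag{10}$$

**Step 2: a flat first variation.** Define $\psi$ on $I$ to be $1/30$ to the left of $I_0$, zero on $I_0$, and $-1/30$ to the right of $I_0$. Consider the following linear equation for $\varphi\in L^\infty(I)$:
$$\tau xe^{-\Lambda(x)}\varphi(x)=D(\tfrac12,x)-\psi(x)+\int_x^{1/3}\varphi(t)D(t,x)\,dt.\tag{11}$$
On $I$ we have $1/4\le xe^{-\Lambda(x)}\le1/3$. After division by $\tau xe^{-\Lambda(x)}$, the integral operator has norm at most $16w/\tau=16/A$. So (11) has a solution with $\|\varphi\|_\infty\le2/\tau$, and thus $\|\varphi\|_1\le8/A$. The right side of (11) is then at least $\frac1{13}-\frac1{30}-\frac8A\ge\frac1{30}$, which gives
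$$\varphi\ge\frac1{10\tau}\quad\text{on }I.\tag{12}$$

Extend $\varphi$ by zero. Let the law of $Y$ be a unit atom at $1/2$ plus the density $\varphi$, divided by $1+\|\varphi\|_1\le2$. Write $J:=J_{\mu^\star}$. On $[0,1/2]$,
$$(1+\|\varphi\|_1)\,J(x)=j(\tfrac12,x)+\int_x^{1/2}\varphi(t)j(t,x)\,dt .$$
This function is absolutely continuous, with derivative
$$D(\tfrac12,x)-\tau xe^{-\Lambda(x)}\varphi(x)+\int_x^{1/2}\varphi(t)D(t,x)\,dt .$$
By (11), the derivative equals $\psi$ on $I$. By (10), it is positive to the left of $I$ and negative on $(1/3,1/2)$. Moreover, $J(1/2)\ge0$ and $J=0$ on $(1/2,\infty)$. Therefore $J$ attains its maximum $J^\star$ at every point of $I_0$, and
$$J\le J^\star-w/60\quad\text{outside }I.\tag{13}$$

**Step 3: mass outside $I$ does not help.** Given $\mu$, move its mass outside $I$ to a fixed point of $I_0$. By (13), the derivative of $\Phi$ along the corresponding segment is at least
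$$c\,\mu(I^c)\big(w/60-O(c)\big)\ge0,$$
because $c=w/A$. It remains to maximize $\Phi$ over measures on $I$.

**Step 4: concavity.** Consider a segment between two probability measures on $I$. Then $N$ vanishes outside $I$, so $\|N\|_1^2\le4w\|N\|_2^2$. Also $|f*N|\le\|N\|_1$. Hence
$$\|\alpha\|_{L^2(I)}\ge(\tau-4w)\|N\|_2\ge\tfrac\tau2\|N\|_2 .$$
By (12), at every point of the segment,
$$\mathbb E\big[Ye^{-\Lambda(Y)}\alpha(Y)^2\big]\ge\frac1{20\tau}\cdot\frac14\cdot\frac{\tau^2}4\|N\|_2^2=\frac\tau{320}\|N\|_2^2.\tag{14}$$

We now bound the other terms of (8). First,
$$\int_0^{1/2}\alpha^2\le2\tau^2\|N\|_2^2+\|N\|_1^2=O(\tau/A)\|N\|_2^2 .$$
Next, $\|\beta\|_{L^1[0,1/2]}=O(\|N\|_1)$. On $I$, the part $(zf)*\nu$ of $\beta$ is bounded by $\|N\|_1$, because $zf(z)=\max\{z,0\}$ for $z\le4w$. The part $(kr)*\nu$ has $L^2$ norm at most $(4/A)\|N\|_2$. Consequently,
$$\int_0^{1/2}|\alpha\beta|\le\tau\int_I|N\beta|+\|N\|_1\|\beta\|_{L^1[0,1/2]}\le\frac{4\tau}A\|N\|_2^2+O(\|N\|_1^2)=O(\tau/A)\|N\|_2^2 .$$
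For large $A$, both bounds are dominated by (14), so $\Phi''\le0$. Thus every probability measure $\mu$ on $I$ satisfies
$$\Phi(\mu)\le\Phi(\mu^\star)+c\int J\,d(\mu-\mu^\star)\le\Phi(\mu^\star).\qquad∎$$

### A.3 Many nearly optimal price vectors

Set
$$K:=\Big\lfloor\frac{cw}{256\,\varepsilon}\Big\rfloor,\qquad\omega:=\frac w{2K},\qquad\xi:=\frac\omega A,\qquad\sigma:=\frac w{2(k+\ln(1/\xi))}.$$
Since $k\le\ln(1/\varepsilon)$ and $\varepsilon\le1/C$, we have $K\ge2^{19}$ if $C$ is large enough. We also have $\varepsilon\le\xi\le1/2$ and
$$\mathbb P[\Gamma>w]\le e^{-w/(2\sigma)}\,\mathbb E\big[e^{\Gamma/(2\sigma)}\big]=2^ke^{-w/(2\sigma)}\le\xi .$$
Let $x_l:=\frac13-3w+(2l-1)\omega$ for $l\in[K]$. For $\ell\in[K]^n$, let $m^\ell:=(x_{\ell_1},\dots,x_{\ell_n})$, and let $\Psi_\ell$ be the distribution function of $\mu_{m^\ell}$.

The next step is the pigeonhole argument familiar from the Prouhet–Tarry–Escott problem. Since $(\gamma_1*g)'=(g-\gamma_1*g)/\sigma$ for bounded $g$, we have $|\Psi_\ell^{(s)}|\le(2/\sigma)^s$ for $0\le s\le k$, almost everywhere when $s=k$.

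Put $\rho:=\sigma\xi^{1/k}/2$. Assign to each $\ell$ the list of integers
$$\big\lfloor(\sigma/2)^s\,\Psi_\ell^{(s)}(x)/\xi\big\rfloor,\qquad0\le s<k,\quad x\in\rho\mathbb Z\cap[0,1/2].$$
There are at most $2^R$ possible lists, where
$$R:=\frac k\rho\log_2\frac3\xi=O\big(A^2k^2\varepsilon^{-1/k}\ln^2(1/\varepsilon)\big).\tag{15}$$
If $\ell$ and $\ell'$ have the same list, Taylor's formula gives, on $[0,1/2]$,
$$|\Psi_\ell-\Psi_{\ell'}|\le\xi\sum_{s<k}\frac{(2\rho/\sigma)^s}{s!}+\frac{2(2\rho/\sigma)^k}{k!}\le5\xi .$$

Choose a set $\mathcal L$ of at least $2^{-R}K^n$ vectors with the same list, and fix $\ell^\star\in\mathcal L$. Let $\mu^\star$ be the law of $m_i^{\ell^\star}+\min\{\Gamma,w\}$, with $i$ uniform in $[n]$. It is supported on $I_0$. For every $\ell\in\mathcal L$, its distribution function is within $6\xi$ of $\Psi_\ell$ on $[0,1/2]$.

From now on, the anchor is the one that Lemma 2 provides for $\mu^\star$. Writing $\Phi^\star:=\max\Phi$, inequality (9) gives
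$$\Phi(\mu_{m^\ell})\ge\Phi^\star-O(c\omega/A)\qquad\text{for all }\ell\in\mathcal L.\tag{16}$$

### A.4 Adding the bumps

For $l\in[K]$, define
$$\zeta_l(z):=\frac c8\max\big\{0,\ \omega-|z-(\tfrac12-x_l)|\big\}.$$
These bumps have height $H:=c\omega/8$, and $H\ge16\varepsilon$. They are positive on disjoint intervals inside $[\frac16+2w,\frac16+3w]$. On that range, $\mathbb P[\Gamma\le w]\ge1/2$ implies
$$\lambda'\ge c/8\qquad\text{and}\qquad\lambda\ge c/12.\tag{17}$$
So each $\lambda+\zeta_l$ is nondecreasing. *Instance $\ell$* is defined by $\lambda_i:=\lambda+\zeta_{\ell_i}$ for $i\in[n]$.

Fix a normal vector $m$. Passing from the base instance to instance $\ell$ adds functions $\Lambda_1$ and $M_1$, both with values in $[0,H]$, to the functions $\Lambda$ and $M$ in (6). Since $M$ is nondecreasing and at most $c$,
$$\mathbb E\int_0^Ye^{-\Lambda-\Lambda_1}M'=\Phi(\mu_m)+O(cH).$$
Since $\Lambda+\Lambda_1$ is nondecreasing and at most $c$, integration by parts gives
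$$\mathbb E\int_0^Ye^{-\Lambda-\Lambda_1}M_1'=\mathbb E[M_1(Y)]+O(cH)=M_1(\tfrac12)+O(H/A).$$
The revenue in instance $\ell$ is therefore
$$\mathrm{Rev}_\ell(m)=\frac12+\Phi(\mu_m)+\frac1n\sum_{i=1}^nm_i\,\zeta_{\ell_i}(\tfrac12-m_i)+O(H/A).\tag{18}$$

Say that $m$ *hits* item $i$ if $|m_i-x_{\ell_i}|<\omega$. The $i$-th summand in (18) vanishes unless $m$ hits $i$. It is always at most $H/3$, and it is at least $H/4$ when $m_i=x_{\ell_i}$.

Let $\ell\in\mathcal L$. By (16), the vector $m^\ell$ earns at least $\frac12+\Phi^\star+\frac H4-O(H/A)$. A vector that hits fewer than $n/2$ items earns at most $\frac12+\Phi^\star+\frac H6+O(H/A)$. For large $A$, the difference exceeds $H/16\ge\varepsilon$. Hence, for $\ell\in\mathcal L$, rounding any $\varepsilon$-optimal normal vector to the grid $\{x_l\}$ recovers at least $n/2$ coordinates of $\ell$.

### A.5 Finding many bumps

The set $\mathcal L$ is a small fraction of $[K]^n$, so we need an exponentially small bound on the probability of success. The next lemma is a direct-product form of the usual biased-coin lower bound.

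**Lemma 3.** *Let $n\ge1$, $K\ge2^{19}$, and $g,d\in(0,1/2]$. Draw $\ell$ uniformly from $[K]^n$, and give coin $(i,l)$ the bias $g+d\,\mathbb I\{\ell_i=l\}$. An algorithm making at most $2^{-48}nKg/d^2$ adaptive tosses guesses at least $n/2$ coordinates of $\ell$ with probability at most $2^{-n}$.*

*Proof.* Let $\kappa:=2^{-16}$ and $s:=\lfloor\kappa^2g/d^2\rfloor$. The Kullback–Leibler divergence of bias $g+d$ from bias $g$ is at most $2d^2/g$. By Pinsker's inequality, the two laws of $s$ tosses are within total variation distance $\kappa$. They are therefore mixtures with a common component of weight $1-\kappa$.

We may thus mark each coin independently with probability $\kappa$, and draw the first $s$ tosses of each unmarked coin without knowing its bias.

A *probe* of $(i,l)$ reveals whether $\ell_i=l$. To simulate the algorithm, probe every marked coin, and probe any other coin when its $(s+1)$-th toss is requested. At the end, probe the $n$ guesses. By the Chernoff bound, at most $2\kappa nK$ coins are marked, except with probability $e^{-\kappa nK/3}\le4^{-n}$. At most $\kappa nK$ coins are tossed more than $s$ times, and $n\le\kappa nK$. Outside the exceptional event, the simulation uses at most $4\kappa nK$ probes.

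Fix the internal randomness of this probing strategy, discard redundant probes, and let it continue until it has probed every $(i,\ell_i)$. Let $T_i$ be the number of distinct coins it probes in group $i$, up to and including $(i,\ell_i)$. The vector $(T_i)$ determines the transcript, and hence $\ell$. So $\ell\mapsto(T_i)$ is a bijection of $[K]^n$, and the $T_i$ are independent and uniform.

If $n/2$ of the coins $(i,\ell_i)$ are found within $4\kappa nK$ probes, then at least $n/4$ of the $T_i$ are at most $16\kappa K$. This has probability at most $2^n(16\kappa)^{n/4}=4^{-n}$. The total probability is at most $2\cdot4^{-n}\le2^{-n}$. ∎

### A.6 Conclusion

**Part (i).** Set $g:=c/(24n)$ and $d:=2H/n$. The answer to a query $(i,q)$ has a law that depends on $\ell$ only if $i\ge1$ and $\zeta_l(1-q)>0$ for some $l$, which is then unique. In that case the acceptance probability has the form $g_q+d_q\,\mathbb I\{\ell_i=l\}$. Here $g_q$ and $d_q$ are known, $g\le g_q\le1/2$ by (17), and $0\le d_q\le d/2$.

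One toss $W$ of coin $(i,l)$ simulates this query: report acceptance with probability
$$g_q+\frac{d_q}d(W-g)\in[0,1].$$

By Section A.4, a valid learner recovers at least $n/2$ coordinates of a uniform $\ell\in[K]^n$ with probability at least $\frac23\,2^{-R}$. By (15) and the assumption on $n$, we have $n\ge R+1$, so this probability exceeds $2^{-n}$. By Lemma 3 and $H=cw/(16K)$, the learner's budget exceeds
$$2^{-48}\,\frac{nKg}{d^2}\ge2^{-48}\,\frac{n^2K^3}{cw^2}\ge2^{-75}\,\frac{n^2c^2w}{\varepsilon^3}=\frac{2^{-75}}{A^8}\cdot\frac{n^2}{k^3\varepsilon^3}.$$

**Part (ii).** Part (i) with $k=\lfloor\ln(1/\varepsilon)\rfloor$ covers all $n\ge C'\ln^4(1/\varepsilon)$, for an absolute constant $C'$. For smaller $n$, adding items of value zero shows that $Q(n,\varepsilon)\ge Q(1,\varepsilon)$. It therefore suffices to use the known bound $Q(1,\varepsilon)=\Omega(\varepsilon^{-3})$ [12], which we rederive for completeness.

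Split $[1/2,1]$ into $K:=\lfloor1/(64\varepsilon)\rfloor$ equal cells. On one cell, add to the tail function (1) a triangular bump with slopes $\pm1/4$ and height $1/(16K)$. The tail remains nonincreasing. Prices outside this cell earn at most $1/4$, while its midpoint earns at least $1/4+2\varepsilon$. The learner must therefore identify the cell. The simulation above, with $g=1/4$ and $d=1/(8K)$, together with Lemma 3 for $n=1$, shows that this takes $\Omega(K^3)$ queries.

Enlarging $C$ completes the proof. ∎
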